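\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eop}{\mbox{}\hfill\rule{2mm}{2mm}}
\renewcommand{\thesubsubsection}{(\alph{subsubsection})}

\title{The best constant in the concentration inequalities of\\
Hal\'asz and Ruzsa for additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotically best constant in Ruzsa's (1980) bound for the
concentration function of an additive arithmetic function, and in Hal\'asz's
(1975) bound for its largest atom. In both cases it is $\sqrt{6/\pi}$. As a
corollary, an additive function vanishing at no prime takes any given value at
most $(\sqrt{6/\pi}+o(1))\,x/\sqrt{\log\log x}$ times up to $x$. This is optimal,
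and it is $\sqrt{12}$ times the corresponding maximum for the number of prime factors.
\end{abstract}

\section{Introduction}

This paper finds the sharp asymptotic form of the two classical concentration
inequalities of probabilistic number theory. We begin by recalling them.

A function $f:\N\to\R$ is additive if $f(mn)=f(m)+f(n)$ for coprime $m,n$. The
letter $p$ denotes primes. For $x\ge2$, let
\begin{align*}
Q_0(f,x)&:=\sup_{a\in\R}\frac1x\#\{n\le x: f(n)=a\},\\
Q(f,x)&:=\sup_{a\in\R}\frac1x\#\{n\le x: a\le f(n)\le a+1\},\\
E(f,x)&:=\sum_{p\le x,\ f(p)\ne0}\frac1p,\\
W(f,x)&:=\min_{\lambda\in\R}\Big(\lambda^2+\sum_{p\le x}
 \frac{\min\big(1,(f(p)-\lambda\log p)^2\big)}p\Big).
\end{align*}
The question of how often an arbitrary additive function can take one value goes
back to Erd\H{o}s, Ruzsa \& S\'ark\"ozy (1973). Hal\'asz (1975) and Ruzsa (1980)
proved, respectively, that
\begin{equation}\label{HR}
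Q_0(f,x)\ll E(f,x)^{-1/2}\qquad\text{and}\qquad Q(f,x)\ll W(f,x)^{-1/2}
\end{equation}
with absolute constants. The orders of magnitude are correct, since the number
$\omega(n)$ of prime factors satisfies $Q_0(\omega,x)\sim(2\pi\log\log x)^{-1/2}$
by Erd\H{o}s (1948). Our results identify the constants.

\subsection{Theorem}\label{main}
{\sl For every $\eta>0$ there is a $W_0$ such that
\[
Q(f,x)\le\Big(\sqrt{\tfrac6\pi}+\eta\Big)\,W(f,x)^{-1/2}
\]
for all additive $f$ and all $x$ with $W(f,x)\ge W_0$.}

\subsection{Corollary}\label{atoms}
{\sl With the same $W_0$, we have
\[
Q_0(f,x)\le\Big(\sqrt{\tfrac6\pi}+\eta\Big)\,E(f,x)^{-1/2}
\]
for all additive $f$ and all $x$ with $E(f,x)\ge W_0$.}

\subsection{Theorem}\label{sharp}
{\sl The constant $\sqrt{6/\pi}=1.3819\ldots$ cannot be lowered in
Theorem~\ref{main} or in Corollary~\ref{atoms}. If $f^*$ is completely additive
with $f^*(p)=\lfloor\log p+\frac12\rfloor$, then, as $x\to\infty$,
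\[
\sup\{Q_0(f,x): f\text{ additive},\ f(p)\ne0\text{ for all }p\}
\;\sim\;Q_0(f^*,x)\;\sim\;\sqrt{\frac6{\pi\log\log x}} .
\]}

Nothing is assumed about the size or regularity of $f$, which may depend on $x$.
The extremal function is not $\omega$, and the answer differs from the one for
independent random variables, see Remark~\ref{remarks}\ref{indep}.

The main work lies in Theorem~\ref{integral}, a sharp integral bound which we
state in Section~\ref{distances} and prove in \ref{packing}--\ref{proofintegral}.
Subsections \ref{factor} and \ref{fourier} connect it with the Fourier transform
of the distribution of $f$. Theorem~\ref{main} is proved in \ref{proofmain},
using a numerical inequality from \ref{numerical}, and the other two results are
deduced at the end.

Later work has carried \eqref{HR} over to shifted primes, see Elliott (1992), and
to several functions at polynomial arguments, see Goudout (2018). The
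concentration of limit laws is treated by de la Bret\`eche \& Tenenbaum (2012).
These papers concern orders of magnitude, and we know of no earlier determination
of the constants in \eqref{HR}. We quote \eqref{HR} from the accounts of Elliott
and Goudout, not having had the originals at hand, and we claim no priority for
the simple example $f^*$. Our contribution is the upper bound.

Two of our techniques are well known. Bounding a level set through the growth of
its sumsets is an idea of Hal\'asz (1977). Reducing the Fourier integral of a
product to a single factor by convexity is standard: see Goudout (2018,
Section~3) for additive functions, and Mattner \& Roos (2007) for a sharp Bessel
function bound obtained in this way. To keep the exact constant, we use the
sumsets to construct a closed path on the torus indexed by the primes, and then
estimate its length.

\section{Distances from $n^{it}$ and related level sets}\label{distances}

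We write $W=W(f,x)$ and assume it to be large. The choice $\lambda=0$ shows that
$W\le\log\log x+O(1)$. Lebesgue measure is denoted by $|\cdot|$, and
$\langle s\rangle$ is the distance from $s$ to $2\pi\Z$, so that
$\frac2\pi\langle s\rangle\le|\e^{is}-1|\le\langle s\rangle$. For a finite set
$R$ of primes and $\gamma=(\theta,t)\in\R^2$, put
\[
\ell(R):=\sum_{p\in R}\frac1p,\qquad
\|v_p\|_R^2:=\sum_{p\in R}\frac{|v_p|^2}p,\qquad
D_R(\gamma):=\|\e^{i\theta f(p)}p^{-it}-1\|_R .
\]
We call $\ell(R)$ the weight of $R$. The function $D_R$ is continuous, even and
subadditive, and
$\frac12D_R(\gamma)^2=\sum_{p\in R}(1-\cos(\theta f(p)-t\log p))/p$.
We write $D$ for $D_R$ if $R$ consists of all primes up to $x$. Let further
\[
\delta:=\frac1{\log W},\quad w:=\exp\exp(W^{2/3}),\quad
y:=x^{\exp(-W^{2/3})},\quad P:=\{p:w<p\le y\}.
\]
The primes up to $x$ outside $P$ have weight $O(W^{2/3})$.

We use the following known results. In (A) and (B), $g$ is multiplicative with
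$|g|\le1$.

\medskip
(A) Hal\'asz's mean value theorem, in the form of Granville \& Soundararajan
(2003, Corollary~1): for $X\ge3$, $T\ge1$ and
$m:=\min_{|t|\le2T}\sum_{p\le X}(1-\operatorname{Re}g(p)p^{-it})/p$,
\[
\frac1X\Big|\sum_{n\le X}g(n)\Big|\ll(1+m)\e^{-m}+\frac1T+\frac{\log\log X}{\log X}.
\]

(B) There is an absolute $c\in\,]0,\frac12]$ such that, if $Y\ge3$ and
$g(p^k)=1$ whenever $p>Y$, then for all $z>0$
\[
\sum_{n\le z}g(n)=\Theta(g)z+O(z^{1-c/\log Y}),\qquad
\Theta(g):=\prod_{p\le Y}\Big(1-\frac1p\Big)\sum_{k\ge0}\frac{g(p^k)}{p^k}.
\]
This is trivial for $z<Y$. For $z\ge Y$ it is a weak form of the fundamental
lemma of the Kubilius model, see Elliott (1979, Chapter~3) or Tenenbaum (1999).

\medskip
(C) If $h$ is multiplicative with $|h(p^k)|\le2$, then for $z\ge2$
\[
\frac{\log z}z\sum_{d\le z}|h(d)|\ll\sum_{d\le z}\frac{|h(d)|}d
\ll\exp\Big(\sum_{p\le z}\frac{|h(p)|}p\Big),
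\]
see Tenenbaum (2015, Theorem III.3.5).

\medskip
(D) If $\psi$ is $2\pi$-periodic and of bounded variation on a period, with mean
$\bar\psi$, then for $\tau\ne0$ and $2\le z<Z$
\[
\sum_{z<p\le Z}\frac{\psi(\tau\log p)}p=\bar\psi\log\frac{\log Z}{\log z}
+O_\psi\Big(\frac1{|\tau|\log z}+(1+|\tau|)\e^{-\sqrt{\log z}}\Big),
\]
see Tenenbaum (2015, Lemma III.4.13).

\medskip
(E) For nonempty open subsets $A,A'$ of a circle with normalized Haar measure
$\mu$, we have $\mu(A+A')\ge\min(1,\mu(A)+\mu(A'))$, see Kneser (1956). If
$\mu(A)+\mu(A')>1$, then $A+A'$ is the whole circle.

\medskip
Let us record two consequences of (D). The mean of $\langle s\rangle^2$ is
$\pi^2/3$. Hence, for $R=\{p:z<p\le y\}$ with $z\ge w$ and $|\tau|\log z\ge\frac12$,
\begin{equation}\label{equi}
\|\langle\tau\log p\rangle\|_R^2=\frac{\pi^2}3\ell(R)+O(1+|\tau|W^{-3}).
\end{equation}
Taking instead $\psi=1-\cos$ and $\log z=\max(1,1/|\tau|)$, we see that
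\begin{equation}\label{rigid}
|\tau|\le C\ \text{ and }\ D(0,\tau)\le C\quad\text{imply}\quad|\tau|\ll_C1/\log x.
\end{equation}
Conversely, $D(0,\tau)\ll|\tau|\log x$ for every $\tau$.

For $\Delta\ge1$, $1\le T\le2W^2$ and $1\le B\le2\log W$, we consider the compact
symmetric set
\[
\Gamma(\Delta,T,B):=\{(\theta,t):|\theta|\le\Delta,\ |t|\le T,\ D(\theta,t)\le B\}
\]
and its projection $A(\Delta,T,B)$ to the first coordinate. The next result says
that one point of $\Gamma$ with $\theta$ not too small forces a sharp bound on
all intervals much longer than $\theta$.

\subsection{Theorem}\label{integral}
{\sl Let $\Gamma=\Gamma(\Delta,T,B)$, let $\gamma_0=(\theta_0,t_0)\in\Gamma$ with
$\theta_0>0$, and let $B^{-2}\le b\le1$. Put
\[
\kappa:=\frac{B(T+\Delta)}{\theta_0\sqrt W},\qquad
F(\theta):=\max_{t:\,(\theta,t)\in\Gamma}\exp\big(-\tfrac b2D_P(\theta,t)^2\big),
\]
with $\max\emptyset:=0$. Then, for every bounded interval $I$,
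\[
\int_IF(\theta)\dd\theta\le\Big(\sqrt{\tfrac6\pi}+o(1)\Big)\frac{|I|+2\theta_0}{\sqrt{bW}}
\]
as $W\to\infty$ and $\kappa\to0$, uniformly in everything else.}

\subsection{Remarks}\label{remarks}

\subsubsection{Independent summands.}\label{indep}
Let $X_p$ be independent Bernoulli variables with means $1/p$, and put
$b_p:=p^{-1}(1-p^{-1})$. The characteristic function of $\sum_{p\le x}f(p)X_p$ has
modulus at most $\prod_p\exp(-b_p(1-\cos\theta f(p)))$. Averaging over long
intervals and applying H\"older's inequality bounds every atom by
$\e^{-b}\mathrm I_0(b)$, where $\mathrm I_0$ is the modified Bessel function and
$b=E(f,x)+O(1)$. So the analogue of Corollary~\ref{atoms} holds here with
$1/\sqrt{2\pi}$. The factor $\sqrt{12}$ for integers comes from the near constancy
of $\log n$: only the rounding errors $f^*(p)-\log p$, of mean square $1/12$,
contribute to the spread of $f^*$.

\subsubsection{Other ranges.}
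Corollary~\ref{atoms} also holds for additive functions with values in a
torsion-free abelian group. Indeed, the values up to $x$ generate a group
isomorphic to some $\Z^d$, which embeds in $\R$.

\subsubsection{Limitations.}
The proof of Theorem~\ref{main} uses compactness and gives no explicit $W_0$. We
do not determine the least constants for which \eqref{HR} holds for all values of
$E$ and $W$, including small ones.

\section{Proofs}

\subsection{A packing lemma}\label{packing}
{\sl Let $A\subset\R$ be nonempty, open and bounded, and let $N\in\N$. There are
numbers $0=u_0\le\dots\le u_N=s$ with $u_l-u_{l-1}\in\bar A-\bar A$ such that the
sets $A+u_l$ are pairwise disjoint, and every point of $[0,s[$ is a sum of $N$
elements of $A-A$.}

\medskip
{\bf Proof.} The set $C:=(A-A)\cap[0,\infty[$ contains $0$ and is relatively open
in $[0,\infty[$. The same holds for its $N$-fold sumset $C_N$. Let $s>0$ be the
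least nonnegative number outside $C_N$. Choose $d_{ij}\in C$ with
$\sum_{i=1}^Nd_{ij}\uparrow s$ and $d_{ij}\to d_i$ as $j\to\infty$, and put
$u_l:=d_1+\dots+d_l$.

Suppose that $A+u_l$ meets $A+u_m$ for some $l<m$. Then $u_m-u_l\in C$. The
numbers $s-\sum_{i\notin]l,m]}d_{ij}$ are positive and tend to $u_m-u_l$, so they
belong to $C$ for large $j$. This gives $s\in C_N$, a contradiction.\eop

\subsection{A sharp bound for level sets}\label{level}
{\sl Let $R=\{p:z<p\le y\}$ with $z\ge w$ and $L:=\ell(R)\ge\delta W$. Let
$1\le B\le2/\delta$, and let $\gamma_i=(\theta_i,t_i)$, for $i=0,1$, satisfy
$|t_i|\le2W^2$, $D_R(\gamma_i)\le B$, and
\[
\theta_0>0,\qquad t_1-\frac{t_0}{\theta_0}\theta_1\ge\frac1{\log z},\qquad
\frac{B|\theta_1|}{\theta_0}=o(\sqrt L).
\]
Then, as $W\to\infty$, uniformly for $\delta\le r\le4/\delta$ and bounded
intervals $I$,
\[
\big|\{\theta\in I:D_R(\theta,t)<r\text{ for some }|t|\le2W^2\}\big|
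\le\Big(\frac{\sqrt{12}}\pi+o(1)\Big)(|I|+\theta_0)\frac r{\sqrt L}.
\]}

{\bf Proof.} Let $J$ be an open interval of length $(1-\delta)\theta_0$, and let
\[
\Lambda:=\{(\theta,t):\theta\in J,\ |t|\le2W^2,\ D_R(\theta,t)<r\}.
\]
Its projection $A$ to the first coordinate is open. Put $\varrho:=|A|/\theta_0$.
By covering $I$ with such intervals, it suffices to show that
\begin{equation}\label{rho}
\varrho\le\Big(\frac{\sqrt{12}}\pi+o(1)\Big)\frac r{\sqrt L}.
\end{equation}
We may assume $\varrho\ge r/\sqrt L$. Let us call the elements of
$\pm\bar\Lambda$ steps. Every step has $D_R\le r$.

\medskip
{\sc Covering the circle.} Apply Lemma~\ref{packing} with
$N:=\lceil\delta^{-3}\rceil$. We define a bounded set $\Lambda'\subset\R^2$ and an
integer $m$.

If $s\le\delta\theta_0$, choose $v_0=0,v_1,\dots,v_N\in\R^2$ with first coordinates
$u_l$, each $v_l-v_{l-1}$ being a sum of two steps. Let
$\Lambda':=\bigcup_l(\Lambda+v_l)$. Its projection is open, lies in an interval of
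length $\theta_0$, and has measure $(N+1)\varrho\theta_0$. A difference of two
points of $\Lambda'$ is a sum of at most $2N+2$ steps. Put
$m:=\lfloor1/((N+1)\varrho)\rfloor+1$.

If $s>\delta\theta_0$, let $\Lambda'$ consist of all sums of $2N$ steps with first
coordinate in $]0,\delta\theta_0[$. Its projection is this whole interval. Put
$m:=\lfloor1/\delta\rfloor+1$.

Let $\Omega$ be the $m$-fold sumset of $\Lambda'$. In both cases, by (E), the
first coordinates of $\Omega$ cover $\R/\theta_0\Z$. A difference of two points of
$\Omega$ has first coordinate of modulus at most $m\theta_0$ and is a sum of at
most $n$ steps, where
\[
n\le\frac2\varrho+O(\delta^{-4}),\qquad m\le\frac1{N\varrho}+\frac2\delta .
\]

{\sc Closing a path.} The linear form $\tau(\theta,t):=t-\theta t_0/\theta_0$
vanishes at $\gamma_0$. Choose $\xi\in\Omega$ with
$\tau(\xi)>\sup_\Omega\tau-\frac12\tau(\gamma_1)$. Then choose $\xi'\in\Omega$
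whose first coordinate is congruent modulo $\theta_0$ to that of $\xi+\gamma_1$.
For an integer $j$ with $|j|\le m+|\theta_1|/\theta_0$, we get
\begin{equation}\label{loop}
\xi-\xi'+\gamma_1+j\gamma_0=(0,\tau^*),\qquad
\tau^*\ge\tfrac12\tau(\gamma_1)\ge\frac1{2\log z}.
\end{equation}
Write the left side as a sum of at most $n$ steps, the point $\gamma_1$, and $|j|$
copies of $\pm\gamma_0$. Let $\Sigma$ be the sum of $D_R$ over these summands.
Since $1/\varrho\le\sqrt L/\delta$, we have $B/(N\varrho)\le2\delta\sqrt L$. Hence
\[
\Sigma\le nr+(|j|+1)B\le\frac{2r}\varrho+o(\sqrt L)\le3\sqrt L .
\]
There are $O(\sqrt L/\delta)$ summands, so $\tau^*\ll W^2\sqrt L/\delta$.

\medskip
{\sc Measuring its length.} Call $p\in R$ exceptional if
$\langle\theta f(p)-t\log p\rangle>\delta$ for some summand $(\theta,t)$. Every
summand has $D_R\le4/\delta$. So the exceptional primes have weight
$O(\delta^{-3}\Sigma)=o(L)$. For the other primes, \eqref{loop} gives
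\[
\langle\tau^*\log p\rangle\le(1+\delta)\sum_{(\theta,t)}|\e^{i\theta f(p)}p^{-it}-1|,
\]
the sum running over the summands. By \eqref{equi} and Minkowski's inequality,
\[
\Big(\frac\pi{\sqrt3}+o(1)\Big)\sqrt L=\|\langle\tau^*\log p\rangle\|_R
\le(1+\delta)\Sigma+o(\sqrt L)\le\frac{2r}\varrho+o(\sqrt L).
\]
This is \eqref{rho}.\eop

\subsection{Proof of Theorem \ref{integral}}\label{proofintegral}
Put $\lambda_0:=t_0/\theta_0$, $f_0(p):=f(p)-\lambda_0\log p$ and
$\tau(\theta,t):=t-\lambda_0\theta$. Let $\gamma_1=(\theta_1,t_1)$ maximize $\tau$
on $\Gamma$, and put $\tau_1:=\tau(\gamma_1)$. By symmetry, $|\tau|\le\tau_1$ on
$\Gamma$. Define
\[
R:=\{p\in P:\tau_1\log p>1\},\qquad
S:=\{p\in P:\tau_1\log p\le1/W,\ \theta_0|f_0(p)|>\pi\}.
\]
We insert $\lambda_0$ into the definition of $W$. We have
$\lambda_0^2\le\kappa^2W$. The primes $p\le x$ with $p\notin P$ or
$1/W<\tau_1\log p\le1$ have weight $o(W)$. Those with $\theta_0|f_0(p)|\le\pi$
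contribute at most $(\pi B/2\theta_0)^2=o(W)$, because $D(\gamma_0)\le B$. Hence
$\ell(R)+\ell(S)\ge(1-o(1))W$.

Let $\eta:=\max(\sqrt\kappa,\delta)$. If $\ell(R)<\eta W$, replace $R$ by the empty
set. With $L:=\ell(R)$ and $V:=L+\ell(S)$, we still have $V\ge(1-o(1))W$.

For $\gamma=(\theta,t)\in\Gamma$, we have $D_S(0,\tau(\gamma))\ll1/W$. Therefore
\[
D_P(\gamma)^2\ge D_R(\gamma)^2+2\sum_{p\in S}\frac{1-\cos\theta f_0(p)}p-o(1).
\]
It follows that $F\le(1+o(1))F_R^{L/V}\prod_{p\in S}F_p^{1/(pV)}$, where
\[
F_p(\theta):=\e^{-bV(1-\cos\theta f_0(p))},\qquad
F_R(\theta):=\max_{t:\,(\theta,t)\in\Gamma}\e^{-\beta D_R(\theta,t)^2/2},\qquad
\beta:=\frac{bV}L,
\]
and $F_R$ is omitted if $R$ is empty. The exponents sum to $1$. By H\"older's
inequality, it is enough to prove the asserted bound for each $F_p$ and for $F_R$.

The function $F_p$ has a period smaller than $2\theta_0$, and $bV\to\infty$. Thus
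\[
\int_IF_p\le(|I|+2\theta_0)\,\e^{-bV}\mathrm I_0(bV)
=(1+o(1))\frac{|I|+2\theta_0}{\sqrt{2\pi bV}},
\]
which is more than we need.

For $F_R$ we apply Lemma~\ref{level} with $z:=\max(w,\e^{1/\tau_1})$. Its
hypotheses hold, since $L\ge\eta W$ and
$B|\theta_1|/\theta_0\le\kappa\sqrt W\le\eta^{3/2}\sqrt L$. As $D_R\le B<4/\delta$
on $\Gamma$, the lemma gives, for every $r>0$,
\[
\big|\{\theta\in I:F_R(\theta)>\e^{-\beta r^2/2}\}\big|
\le\Big(\frac{\sqrt{12}}\pi+o(1)\Big)(|I|+\theta_0)\frac{r+\delta}{\sqrt L}.
\]
Integration against $\beta r\e^{-\beta r^2/2}\dd r$ yields
\[
\int_IF_R\le\Big(\frac{\sqrt{12}}\pi+o(1)\Big)(|I|+\theta_0)
\Big(\sqrt{\frac\pi{2bV}}+\frac\delta{\sqrt L}\Big).
\]
Since $\delta/\sqrt L\le\sqrt{\delta/W}$, the theorem follows.\eop

\subsection{A factorization of mean values}\label{factor}
The following is a variant of Granville \& Soundararajan (2003, Proposition~3).
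We need an error term that is small in terms of $W$, however large $x$ may be.

\medskip
{\sl Let $g$ be multiplicative with $|g|\le1$ and
$\sum_{p\le x}|g(p)-1|^2/p\le\log^2W$. For $R\subset P$, let $g_R$ be the
multiplicative function obtained from $g$ by replacing $g(p^k)$ with $1$ for
$p\in R$. Then, for $x\le X\le2x$ and $|t|\le W^2$,
\[
\frac1X\sum_{n\le X}g(n)n^{it}=\frac{X^{it}}{1+it}
\exp\Big(\sum_{p\in R}\frac{g(p)-1}p\Big)\frac1x\sum_{n\le x}g_R(n)+O\Big(\frac1W\Big).
\]}

{\bf Proof.} Write $g=g_1g_2$ with multiplicative factors, where $g_1(p^k)=1$ for
$p>y$ and $g_2(p^k)=1$ for $p\le y$. Let $g_2=1*h$. Then $h$ is supported on
integers without prime factors up to $y$, so $g=g_1*h$. Put $\alpha:=c/\log y$. By
(B) and partial summation,
\[
\sum_{m\le z}g_1(m)m^{it}=\Theta(g_1)\frac{z^{1+it}}{1+it}
+O\big((1+|t|)z^{1-\alpha}\big)\qquad(z>0).
\]
With $H:=\sum_{d\le2x}h(d)/d$, we obtain
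\[
\sum_{n\le X}g(n)n^{it}=\Theta(g_1)H\frac{X^{1+it}}{1+it}
+O\Big(W^2\sum_{d\le2x}|h(d)|(X/d)^{1-\alpha}\Big).
\]
By the Cauchy--Schwarz inequality,
\[
K:=\exp\Big(\sum_{y<p\le2x}\frac{|g(p)-1|}p\Big)\le\exp\big(O(W^{1/3}\log W)\big).
\]
We estimate the last sum over $d$ by (C). The terms with $d\le\sqrt x$ contribute
$O(x^{1-\alpha/2}K)$. Those with $d>\sqrt x$ and $\e^j\le2x/d<\e^{j+1}$ contribute
$O(xK\e^{-j\alpha}/\log x)$. The total is
$\ll xK/(\alpha\log x)\ll xK\exp(-W^{2/3})$. Hence
\[
\frac1X\sum_{n\le X}g(n)n^{it}=\Theta(g_1)H\frac{X^{it}}{1+it}+O\Big(\frac1W\Big).
\]
We compare this with the same formula for $g_R$, $t=0$ and $X=x$, in which $H$ is
unchanged. The Euler factor of $\Theta(g_1)$ at $p$ and the number
$\exp((g(p)-1)/p)$ both have modulus at most $1$, and they differ by $O(p^{-2})$.
So their products over $R$ differ by $O(1/w)$, and the claim follows.\eop

\subsection{Bounds for a Fourier transform}\label{fourier}
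Fix $\varepsilon\in\,]0,\frac12]$. From now on, implied constants may depend on
$\varepsilon$. Let $\nu$ be the average over $s\in[0,\varepsilon]$ of the measures
giving mass $1/(x\e^s)$ to $f(n)$ for each $n\le x\e^s$. Then $\nu(\R)\le1$ and
\begin{equation}\label{smooth}
\frac1x\#\{n\le x:a\le f(n)\le a+1\}\le\e^\varepsilon\nu([a,a+1]).
\end{equation}
Put $M(\theta):=\int\e^{i\theta s}\nu(\mathrm ds)$ and
\[
\phi(t):=\frac1{1+it}\cdot\frac1\varepsilon\int_0^\varepsilon\e^{its}\dd s
\ll(1+|t|)^{-2}.
\]
This is the characteristic function of $Y'-Y$, where $Y$ is standard exponential
and $Y'$ is independent and uniform on $[0,\varepsilon]$.

If $|t|\le W^2$ and $D(\theta,t)\le\log W$, then Lemma~\ref{factor} applies to
$g(n):=\e^{i\theta f(n)}n^{-it}$. For $R\subset P$, it gives
\begin{equation}\label{formula}
M(\theta)=x^{it}\phi(t)\exp\Big(\sum_{p\in R}\frac{g(p)-1}p\Big)
\frac1x\sum_{n\le x}g_R(n)+O\Big(\frac1W\Big),
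\end{equation}
and in particular
\begin{equation}\label{modulus}
|M(\theta)|\le|\phi(t)|\,\e^{-D_P(\theta,t)^2/2}+O(1/W).
\end{equation}
We also need the following estimates.

\medskip
{\sl For $\Delta\ge1$ and $1\le B\le\log W$,
\begin{equation}\label{tail}
\sqrt W\int_{-\Delta}^\Delta|M|\ll_\Delta1,\qquad
\sqrt W\int_{[-\Delta,\Delta]\setminus A(\Delta,B,B)}|M|\ll_\Delta B^{-1/2}.
\end{equation}}

{\bf Proof.} We first show that, for all parameters allowed in
Section~\ref{distances},
\begin{equation}\label{crude}
|A(\Delta,T,B)|\ll B(T+\Delta)/\sqrt W .
\end{equation}
Let $\theta_0$ be the largest element of this symmetric set, so that its measure
is at most $2\theta_0$. This proves \eqref{crude} unless $\theta_0>0$ and the
number $\kappa$ of Theorem~\ref{integral} is below a small absolute constant. In
that case we apply the theorem with $b=B^{-2}$ and $I=[-\theta_0,\theta_0]$. Since
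$F\ge\e^{-1/2}$ on $A(\Delta,T,B)$, we again get \eqref{crude}.

Given $\theta$, let $t$ minimize $D(\theta,\cdot)$ on $[-W^2,W^2]$, and let $d$ be
the minimum. By (A), $|M(\theta)|\ll\e^{-d^2/4}+1/W$. This is $O(1/W)$ if
$d>\log W$. Otherwise we combine it with \eqref{modulus} to get
\[
|M(\theta)|\ll\e^{-d^2/16}(1+|t|)^{-3/2}+1/W .
\]
Let $j\in\N$ and $T\in\{1,2,4,\dots\}$ be minimal with $d\le j$ and $|t|\le T$.
For $|\theta|\le\Delta$, we have $\theta\in A(\Delta,T,j)$. So, by \eqref{crude},
the first term contributes
$O_\Delta(j\e^{-(j-1)^2/16}T^{-1/2}W^{-1/2})$ to the integral for each pair
$(j,T)$. We sum over all pairs for the first estimate in \eqref{tail}, and over
the pairs with $\max(j,T)>B$ for the second.\eop

\subsection{A numerical inequality}\label{numerical}
{\sl Let $\lambda,\sigma\ge0$ with $\lambda^2+\sigma^2\ge1$. Let $d(\lambda,\sigma)$
be the supremum of the density of $\lambda Y+\sigma Z$, where $Y$ is standard
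exponential and $Z$ is independent and standard normal. Then
\[
\min(2,1+\sqrt{12}\,\sigma)\,d(\lambda,\sigma)\le\tfrac43 .
\]}

{\bf Proof.} The case $\sigma=0$ is clear. The bound
$d(\lambda,\sigma)\le1/(\sigma\sqrt{2\pi})$ settles the case $\sigma\ge0.62$. In
the remaining case, $r:=\sigma/\lambda<r_0:=\sqrt{2/\pi}$. With $\Phi$ the normal
distribution function, computing the convolution gives
\[
d(\lambda,\sigma)=\lambda^{-1}\e^{\Psi(r)-r^2/2},\qquad
\Psi(r):=\sup_{z\in\R}\big(\log\Phi(z)-rz\big).
\]
As $\max(1,1/\lambda)\le\sqrt{1+r^2}\le\e^{r^2/2}$, the quantity to be bounded is
at most $\min(2,1+\sqrt{12}\,r)\e^{\Psi(r)}$.

The function $\Psi$ is convex with $\Psi(0)=0$. Since $\log\Phi$ is concave, the
supremum is attained at $z$ if $r=\Phi'(z)/\Phi(z)$. Taking $z=0$ and $z=1$, we
find $\Psi(r_0)=-\log2$ and $\Psi(r_1)<-0.46$ for some $r_1\in\,]0.28,0.29[$. So
$\Psi(r)\le-0.46$ on $[r_1,r_0]$ and $\Psi(r)\le-3r/2$ on $[0,r_1]$. Finally,
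$2\e^{-0.46}<1.27$ and $\max_{r\ge0}(1+\sqrt{12}\,r)\e^{-3r/2}<1.32$.\eop

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Consider any sequence of triples $(f,x,a)$ with $W\to\infty$. We suppress the
index and understand all limits and all boundedness statements along a fixed free
ultrafilter. Let $\mu:=\sqrt W\,\nu(a+\cdot)$. By \eqref{smooth}, and since
$\varepsilon$ is arbitrary, it suffices to prove that
\begin{equation}\label{goal}
\lim\mu([0,1])\le\sqrt{6/\pi}.
\end{equation}

For $0<\alpha<1$, the probability density
$K_\alpha:=\alpha^{-2}\int_0^\alpha\mathbf 1_{[-r,r]}\dd r$ has the Fourier
transform $(\sin(\alpha s/2)/(\alpha s/2))^2$. This is nonnegative, and at least
$1-\alpha^2$ on $[0,1]$. Hence
\begin{equation}\label{fejer}
(1-\alpha^2)\sup_{s\in\R}\mu([s,s+1])\le\sqrt W\int|M|K_\alpha .
\end{equation}

Call a sequence $\gamma=(\theta,t)$ admissible if $\theta$, $t$ and $D(\gamma)$
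are bounded. Call it a period if moreover $\theta>0$ and $\theta\sqrt W\to\infty$.
Let $\theta_*$ be the infimum of $\lim\theta$ over all periods, with
$\inf\emptyset:=\infty$.

\medskip
{\sc Case 1: $\theta_*=0$.} Fix $\alpha$ and a period $\gamma_0=(\theta_0,t_0)$
with $\lim\theta_0<\alpha^2$. For large fixed $B$, Theorem~\ref{integral} applies
to $\Gamma(1,B,B)$ with $b=1$. On $A(1,B,B)$, we have $|M|\le F+O(1/W)$ by
\eqref{modulus}. On the complement we use \eqref{tail}. This gives
\[
\lim\sqrt W\int|M|K_\alpha\le\sqrt{\frac6\pi}\,\alpha^{-2}
\int_0^\alpha(2r+2\alpha^2)\dd r+O(\alpha^{-1}B^{-1/2}).
\]
The first term equals $\sqrt{6/\pi}\,(1+2\alpha)$. Letting $B\to\infty$ and then
$\alpha\to0$, we get \eqref{goal} from \eqref{fejer}.

\medskip
{\sc Case 2: $\theta_*>0$.} The limits $\lim\theta$ of admissible sequences form
a subgroup $G$ of $\R$. Its positive elements are exactly the limits of periods.
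So $G=\theta_*\Z$ if $\theta_*<\infty$, and $G=\{0\}$ otherwise. Put
$h:=2\pi/\theta_*\in[0,\infty[$, and fix $0<\alpha<\min(1,\theta_*)$. By choosing
extremal points in the compact sets concerned, we see that, for fixed $\Delta$
and $B$,
\begin{gather}
\max\{\operatorname{dist}(\theta,G):\theta\in A(\Delta,B,B)\}\to0,\label{near}\\
A(1,B,B)\cap[-\alpha,\alpha]\subset[-U/\sqrt W,U/\sqrt W]
\quad\text{for a constant }U=U(B).\label{central}
\end{gather}

By \eqref{fejer} and \eqref{tail}, the masses $\mu([s,s+1])$ are uniformly
bounded. So $\mu$ converges, vaguely and against Schwartz functions, to a measure
$\mu_\infty$, and $\lim\mu([0,1])\le\mu_\infty([0,1])$. For smooth $\psi$ with
compact support and $\check\psi(s):=\frac1{2\pi}\int\psi(\theta)\e^{i\theta s}\dd\theta$,
\begin{equation}\label{parseval}
\int\check\psi\dd\mu_\infty=\lim\frac{\sqrt W}{2\pi}
\int\psi(\theta)\e^{-i\theta a}M(\theta)\dd\theta .
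\end{equation}
If $\psi$ vanishes on $G$, this limit is $0$ by \eqref{near} and \eqref{tail}.
Applying this to $\psi(\theta)(\e^{i\theta v}-1)$, with $\psi$ arbitrary, shows
that $\mu_\infty$ is invariant under translation by every $v$ with
$vG\subset2\pi\Z$. Thus $\mu_\infty$ is $h$-periodic if $h>0$, and a multiple of
Lebesgue measure if $h=0$. If $q$ is its mean density, then
\begin{equation}\label{count}
\mu_\infty([0,1])\le\begin{cases}hq&\text{if }h>1,\\(1+h)q&\text{if }h\le1.\end{cases}
\end{equation}
We may assume $q>0$. Let us postpone the proof of the following.

\medskip
{\sc Claim.} {\sl There are $\lambda,\sigma\ge0$ with $\lambda^2+\sigma^2\ge1$,
$q\le d(\lambda,\sigma)$ and $h\le\sqrt{12}\,\sigma$.}

\medskip
If $h>1$, the claim gives $hq\le h/(\sigma\sqrt{2\pi})\le\sqrt{6/\pi}$. If
$h\le1$, the claim and Lemma~\ref{numerical} give $(1+h)q\le\frac43<\sqrt{6/\pi}$.
So \eqref{count} implies \eqref{goal}. We prove the claim in three steps.

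\medskip
{\sc Step 1: Choice of $\lambda$ and $\sigma$.} Take $\psi$ supported in
$[-\alpha,\alpha]$ with $0\le\psi\le1=\psi(0)$. By Poisson summation, the left
side of \eqref{parseval} is then $q$. Using \eqref{central} and \eqref{tail}, we get
\begin{equation}\label{q}
q=\lim_{U\to\infty}\lim\frac1{2\pi}\int_{-U}^U\e^{-iua/\sqrt W}M(u/\sqrt W)\dd u .
\end{equation}
Since $q>0$ and $|M|\le1$, the same estimates provide constants $B,U$ such that
the open set
\[
\{u\in\,]-U,U[\,:D(u/\sqrt W,t)<B\text{ for some }|t|\le B\}
\]
has measure bounded away from $0$. We apply Lemma~\ref{packing} to this set. Its
$N+1$ disjoint translates lie in an interval of length $2U+s$, so $s>1$ for a
large fixed $N$. Hence there is a constant $C$ and, for each $u\in[0,1]$, a number
$t(u)$ with $|t(u)|\le C$ and $D(u/\sqrt W,t(u))\le C$.

Put $\lambda:=t(1)$ and $e(u):=t(u)-\lambda u$. With $u':=2u-\lfloor2u\rfloor$,
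subadditivity gives $D(0,2e(u)-e(u'))\le5C$. By \eqref{rigid},
$|2e(u)-e(u')|\ll1/\log x$. Taking the supremum over $u$ shows that
$\sup|e|\ll1/\log x$. Therefore $D(u/\sqrt W,\lambda u)\ll1$ on $[0,1]$, and so
\begin{equation}\label{line}
D(u/\sqrt W,\lambda u)\ll1+|u|\qquad(u\in\R).
\end{equation}
Let $e_p:=f(p)-\lambda\sqrt W\log p$. Integrating the square of \eqref{line} over
$[0,1]$ yields $\sum_{p\le x}\min(1,e_p^2/W)/p\ll1$. Put
\[
R:=\{p\in P:|e_p|\le W^{1/4}\},\qquad\sigma:=\|e_p\|_R/\sqrt W .
\]
Then $\sigma$ is bounded, and the primes up to $x$ outside $R$ have weight
$o(W)$. The definition of $W$ gives $W\le\lambda^2W+\sigma^2W+o(W)$. So the limits
$\lambda_\infty,\sigma_\infty$ of $\lambda,\sigma$ satisfy
$\lambda_\infty^2+\sigma_\infty^2\ge1$. We shall prove the claim with
$|\lambda_\infty|$ and $\sigma_\infty$.

\medskip
{\sc Step 2: The bound for $q$.} By \eqref{line}, formula \eqref{formula} applies
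to $(u/\sqrt W,\lambda u)$ for bounded $u$. Here $g(p)=\e^{iue_p/\sqrt W}$, and
\[
\sum_{p\in R}\frac{g(p)-1}p=\frac{iu}{\sqrt W}\sum_{p\in R}\frac{e_p}p
-\frac{\sigma^2u^2}2+O(|u|^3W^{-1/4}).
\]
Moreover, $g_R(n)=\e^{iu\tilde f(n)}$ with a real additive function $\tilde f$ not
depending on $u$. Consequently, locally uniformly in $u$,
\[
\e^{-iua/\sqrt W}M(u/\sqrt W)=\phi(\lambda_\infty u)\,\e^{-\sigma_\infty^2u^2/2}\chi(u)+o(1),
\]
where $\chi$, which varies along the sequence, is the Fourier transform of a
measure of mass at most $1$. The product of the first two factors is integrable.
It is the characteristic function of $\lambda_\infty(Y'-Y)+\sigma_\infty Z$.
Convolution with a measure of mass at most $1$ does not increase the supremum of a
density. So Fourier inversion and \eqref{q} give
$q\le d(|\lambda_\infty|,\sigma_\infty)$.

\medskip
{\sc Step 3: The bound for $h$.} We may assume $h>0$. Take a period
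$(\theta_0,t_0)$ with $\theta_0\to2\pi/h$, and write
\[
\theta_0f(p)-t_0\log p=2\pi j_p+v_p,\qquad j_p\in\Z,\quad|v_p|\le\pi .
\]
Then $\sum_{p\le x}v_p^2/p\ll1$, and
\[
\theta_0e_p=2\pi j_p+\tau\log p+v_p,\qquad
\tau:=t_0-\theta_0\lambda\sqrt W\ll\sqrt W .
\]
Let $P_1:=\{p\in P:|\tau|\log p\le1,\ j_p\ne0\}$ and
$P_2:=\{p\in P:|\tau|\log p>1\}$. Inserting the bounded number $t_0/\theta_0$ into
the definition of $W$ gives $\ell(P_1)+\ell(P_2)\ge W-o(W)$.

The number $|2\pi j_p+\tau\log p|$ is at least $2\pi-1>\pi/\sqrt3$ on $P_1$, and
at least $\langle\tau\log p\rangle$ on $P_2$. By \eqref{equi} and
$\ell(P\setminus R)=o(W)$, it follows that
\[
\theta_0\sigma\sqrt W\ge\|2\pi j_p+\tau\log p\|_R-O(1)
\ge\Big(\frac\pi{\sqrt3}-o(1)\Big)\sqrt W .
\]
In the limit, $h\le\sqrt{12}\,\sigma_\infty$. This proves the claim and the
theorem.\eop

\subsection{Proof of Corollary \ref{atoms}}\label{proofatoms}
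Fix $f$ and $x$, and let $E:=E(f,x)$. Choose $N\in\N$ such that
$N|f(p)|\ge1+\sqrt E\log x$ whenever $p\le x$ and $f(p)\ne0$. The expression
minimized in the definition of $W(Nf,x)$ is then at least $E$ for every $\lambda$,
as one sees by distinguishing $\lambda^2\le E$ from $\lambda^2>E$. It equals $E$
for $\lambda=0$. So $W(Nf,x)=E$. Since $Q_0(f,x)\le Q(Nf,x)$, Theorem~\ref{main}
yields the assertion.\eop

\subsection{Proof of Theorem \ref{sharp}}
We have $f^*(p)\ge1$ for every $p$. The completely additive function
$e(n):=f^*(n)-\log n$ satisfies $|e(p)|=\langle2\pi\log p\rangle/(2\pi)\le\frac12$.
By (D),
\[
s_x^2:=\sum_{p\le x}\frac{e(p)^2}p=\frac1{12}\log\log x+O(1).
\]
By the theorem of Erd\H{o}s \& Kac (1940), $\sum_{p\mid n}e(p)$ is asymptotically
normal on $n\le x$ with standard deviation $s_x$. Both
$|e(n)-\sum_{p\mid n}e(p)|$ and $\log(x/n)$ are bounded in mean. Hence
$(f^*(n)-c_x)/s_x$ is asymptotically standard normal for suitable $c_x$.

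Now $f^*$ is integer-valued, and an interval of length $2\eta s_x$ contains at
most $2\eta s_x+1$ integers. Thus, for every $\eta>0$,
\[
\liminf_{x\to\infty}s_xQ_0(f^*,x)\ge\frac{\Phi(\eta)-\Phi(-\eta)}{2\eta}.
\]
Letting $\eta\to0$ gives $Q_0(f^*,x)\ge(1-o(1))\sqrt{6/(\pi\log\log x)}$.
Corollary~\ref{atoms} gives the matching upper bound for all $f$ vanishing at no
prime. This proves the asymptotic formulas and the optimality of
Corollary~\ref{atoms}. By \ref{proofatoms}, a smaller constant in
Theorem~\ref{main} would pass to Corollary~\ref{atoms}, so that theorem is optimal
as well.\eop

\section*{References}
{\footnotesize
\begin{description}
\item[\sc de la Bret\`eche, R. \& Tenenbaum, G. (2012).] Sur la concentration de
certaines fonctions additives. {\it Math.\ Proc.\ Cambridge Philos.\ Soc.}
{\bf 152}, 179--189; erratum, 191.
\item[\sc Elliott, P.D.T.A. (1979).] {\it Probabilistic Number Theory I.}
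Springer, New York.
\item[\sc Elliott, P.D.T.A. (1992).] Additive functions on shifted primes.
{\it Bull.\ Amer.\ Math.\ Soc.} {\bf 27}, 273--278.
\item[\sc Erd\H{o}s, P. (1948).] On the integers having exactly $k$ prime factors.
{\it Ann.\ of Math.} {\bf 49}, 53--66.
\item[\sc Erd\H{o}s, P. \& Kac, M. (1940).] The Gaussian law of errors in the
theory of additive number theoretic functions. {\it Amer.\ J.\ Math.} {\bf 62},
738--742.
\item[\sc Erd\H{o}s, P., Ruzsa, I.Z. \& S\'ark\"ozy, A. (1973).] On the number of
solutions of $f(n)=a$ for additive functions. {\it Acta Arith.} {\bf 24}, 1--9.
\item[\sc Goudout, \'E. (2018).] Concentration simultan\'ee de fonctions additives.
arXiv:1809.06599.
\item[\sc Granville, A. \& Soundararajan, K. (2003).] Decay of mean values of
multiplicative functions. {\it Canad.\ J.\ Math.} {\bf 55}, 1191--1230. Numbering
as in arXiv:math/9911246.
\item[\sc Hal\'asz, G. (1975).] On the distribution of additive arithmetic
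functions. {\it Acta Arith.} {\bf 27}, 143--152.
\item[\sc Hal\'asz, G. (1977).] Estimates for the concentration function of
combinatorial number theory and probability. {\it Period.\ Math.\ Hungar.}
{\bf 8}, 197--211.
\item[\sc Kneser, M. (1956).] Summenmengen in lokalkompakten abelschen Gruppen.
{\it Math.\ Z.} {\bf 66}, 88--110.
\item[\sc Mattner, L. \& Roos, B. (2007).] A shorter proof of Kanter's Bessel
function concentration bound. {\it Probab.\ Theory Related Fields} {\bf 139},
191--205.
\item[\sc Ruzsa, I.Z. (1980).] On the concentration of additive functions.
{\it Acta Math.\ Acad.\ Sci.\ Hungar.} {\bf 36}, 215--232.
\item[\sc Tenenbaum, G. (1999).] Crible d'\'Eratosth\`ene et mod\`ele de Kubilius.
In: {\it Number Theory in Progress}, Vol.~2, de Gruyter, Berlin, 1099--1129.
\item[\sc Tenenbaum, G. (2015).] {\it Introduction to Analytic and Probabilistic
Number Theory.} Third edition, American Mathematical Society, Providence.
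\end{description}}
\end{document}
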